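\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lc}{\lambda^\circ}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sym}{Sym}

\title{Limit Shapes for the Restriction from $\mathrm{GL}_N$ to the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We restrict an irreducible polynomial representation of $\mathrm{GL}_N$ of degree $O(N)$ to the permutation matrices, and select an irreducible component with probability proportional to its dimension. We prove that the Young diagram of this component concentrates around a deterministic shape as $N\to\infty$, and we compute the shape through the Markov-Krein correspondence and free probability. Up to passing to a subsequence, nothing is assumed about the highest weight except its degree. Already for rectangular highest weights, the answer goes through infinitely many phase transitions. The proof rests on a subgaussian concentration inequality for restriction multiplicities, valid for every highest weight and every $N$.
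\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a Young diagram with at most $N$ rows, and let $V_N^\lambda$ be the irreducible polynomial representation of $\mathrm{GL}_N(\C)$ with highest weight $\lambda$. The permutation matrices form a copy of $S_N$, under which $V_N^\lambda$ splits into Specht modules $S^\mu$. Finding a combinatorial rule for the multiplicities is the long-standing \emph{restriction problem}. For any representation $U$ of $S_N$, the multiplicities are recorded by the probability measure
\[
\rho[U](\mu)=\frac{m_\mu\dim S^\mu}{\dim U},\qquad U=\bigoplus_{\mu\vdash N}m_\mu S^\mu .
\]
We are concerned with the asymptotic form of the restriction problem.

\begin{problem}\label{prob}
Given diagrams $\lambda=\lambda(N)$, find the limit shape of $\mu\sim\rho[V_N^\lambda]$ as $N\to\infty$.
\end{problem}

For several other branching rules the corresponding question has a well-known answer. Biane \cite{Bi1,Bi2} showed that restrictions and outer products of Specht modules with balanced diagrams are governed by free probability, and \'Sniady \cite{Sn} found their fluctuations. Bufetov and Gorin \cite{BG} treated tensor products and restrictions within the series of classical groups.

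Less is known about the passage from $\mathrm{GL}_N$ to $S_N$. Littlewood \cite{Li} expressed the multiplicities through plethysm; for more recent exact results see \cite{AS,OZ}. Fulman \cite{Fu} determined how many tensor factors $\C^N$ are needed to approach the Plancherel measure. When $|\lambda|=O(N)$, the rows and columns of $\mu$ of length proportional to $N$ can be read off from the theorems of Vershik and Kerov, see Proposition \ref{prop:rows}. We are not aware of a limit theorem for the rest of $\mu$, which lives on the scale $\sqrt N$. Biane's criterion \cite{Bi2} does not apply, since the long rows dominate every normalized character.

We solve Problem \ref{prob} for all highest weights of degree $O(N)$.

\begin{theorem}\label{thm:intro}
Suppose $|\lambda|=O(N)$. After passing to a subsequence, the diagram $\mu\sim\rho[V_N^\lambda]$ rescaled by $\sqrt N$ converges in probability to a deterministic shape $h$, given by the explicit formula \eqref{eq:main}. In particular, if $\lambda$ has $O(\sqrt N)$ rows and columns and its rescaling converges to a shape $f$ of area $\delta$, then $\mu_1/N\to e^{-\delta}$ in probability, and the free cumulants of the two shapes are related by
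\[
R_2(h)=1-e^{-\delta},\qquad R_{k+1}(h)=e^{-k\delta}R_{k+1}(f)\quad(k\ge2).
\]
\end{theorem}

In general $h$ is not determined by the limit shape of $\lambda$ and its macroscopic rows and columns. Rows of intermediate length also matter. For instance, a rectangle with $d$ rows produces a transition whenever $d$ crosses $N^{1/(2j)}$ for an integer $j\ge1$, see Appendix \ref{sec:example}. We do not give a combinatorial rule for the multiplicities, and we do not treat the case $|\lambda|/N\to\infty$.

Our principal tool is a concentration inequality for $\rho[V_N^\lambda]$, which comes from the positive Ricci curvature of $\mathrm{SU}(N)$. Its proof follows the semigroup approach to matrix concentration, as in Huang and Tropp \cite{HT}. The inequality is strong enough that $V_N^\lambda$ may be replaced by any tensor product of which it forms a fraction $e^{-o(N)}$. We use this freedom to detach the long rows and columns of $\lambda$, and to replace them by independent random labels on the $N$ coordinates. In the resulting model the long rows and columns of $\mu$ can be removed by the Pieri rule. What remains is accessible to the method of moments.

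Section \ref{sec:results} contains the precise statements. In Section \ref{sec:conc} we prove the concentration inequality and pass to independent labels. In Section \ref{sec:cumulants} we compute the free cumulants in that model, and in Section \ref{sec:proof} we deduce the limit shape. Appendix \ref{sec:example} works out the case of rectangles.

\section{Main Results and Consequences}\label{sec:results}

We state two results: the limit theorem, of which Theorem \ref{thm:intro} is a summary, and the concentration inequality. Throughout, $B\ge1$ is a constant and $|\lambda|\le BN$.

\subsection{Continual Diagrams and the Markov-Krein Correspondence}

The box in row $i$ and column $j$ has content $\ct(\square)=j-i$. We encode a diagram by
\[
f_\lambda(x)=\sum_{\square\in\lambda}\bigl(1-|x-\ct(\square)|\bigr)_+,\qquad f_{\lambda,N}(x)=N^{-1/2}f_\lambda(N^{1/2}x),
\]
so that $|x|+2f_\lambda(x)$ is the usual profile. Let $\cY_B$ be the closure, in the uniform norm, of the functions $f_{\lambda,N}$ with $|\lambda|\le BN$. Its elements are nonnegative, $1$-Lipschitz, nonincreasing on each side of the origin as $|x|$ grows, and have integral at most $B$. Hence $\cY_B$ is compact.

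The Markov-Krein correspondence \cite{Ke} assigns to $f$ its \emph{transition measure} $\mathbf m_f$ by
\[
G_f(z):=\int_\R\frac{\mathbf m_f(dx)}{z-x}=\frac1z\exp\int_\R\frac{f(x)\,dx}{(z-x)^2}.
\]
For a rescaled Young diagram, $\mathbf m_f$ is a probability measure with mean $0$ and variance $\int f$. Taking limits, $\mathbf m_f$ has mean $0$ and variance at most $B$ for all $f\in\cY_B$, and $f\mapsto\mathbf m_f$ is continuous and injective.

Put $\Omega=\{|\Im w|>2\sqrt B\}$. By \cite[Lemma 2.4]{Ma}, the function $1/G_f$ takes each value $w\in\Omega$ exactly once in $\{|\Im z|>\sqrt B\}$. Writing this point as $w+\varphi_f(w)$ defines the holomorphic \emph{Voiculescu transform}, which satisfies
\begin{equation}\label{eq:maassen}
|\varphi_f(w)|\le 2B/|\Im w|.
\end{equation}
Thus $\varphi_f(w)$ is continuous in $f$, and $\varphi_f$ determines $f$. If $f$ has compact support, the \emph{free cumulants} are given by
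\begin{equation}\label{eq:cumulants}
\varphi_f(w)=\sum_{k\ge1}R_{k+1}(f)w^{-k},\qquad R_{k+1}(f)=-\frac1k\oint G_f(z)^{-k}\,\frac{dz}{2\pi\mathbf i},
\end{equation}
where $|w|$ is large and the contour surrounds the support.

\subsection{Asymptotics of the Restriction}

We use the Frobenius coordinates $a_i=\lambda_i-i+1$ and $b_i=\lambda_i'-i$ when $\lambda_i\ge i$, and put $a_i=b_i=0$ otherwise. They add up to $|\lambda|$.

A \emph{label} is a finitely supported sequence $\ell=(d_i,e_i)_{i\ge1}$ with $d_i\in\mathbb Z_{\ge0}$ and $e_i\in\{0,1\}$. Its sign is $\sgn\ell=(-1)^{\sum e_i}$. Summable sequences $u_i\ge0$ and $0\le v_i\le1$ define a probability measure on labels,
\[
P_{u,v}(\ell)=\prod_{i\ge1}\frac{u_i^{d_i}}{(1+u_i)^{d_i+1}}\,v_i^{e_i}(1-v_i)^{1-e_i}.
\]
Under it the entries are independent geometric and Bernoulli variables with means $u_i$ and $v_i$. With $P=P_{a/N,\,b/N}$, we attach to $\lambda$ the two measures
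\[
\sigma_N=\sum_\ell P(\ell)\,\delta_{\sqrt N\sgn(\ell)P(\ell)},\qquad
\tau_N=\sum_i\Bigl(\frac{a_i}N\,\delta_{a_i/\sqrt N}+\frac{b_i}N\,\delta_{-b_i/\sqrt N}\Bigr).
\]

\begin{definition}\label{def:adm}
A sequence $\lambda(N)$ with $|\lambda|\le BN$ is \textbf{admissible} if
\begin{itemize}
\item $|\lambda|/N\to\delta$, and $a_i/N\to\alpha_i$, $b_i/N\to\beta_i$ for each $i$;
\item $f_{\lambda,N}\to f$ uniformly;
\item $\sigma_N\to\sigma$ and $\tau_N\to\tau$ against continuous functions vanishing at infinity.
\end{itemize}
In this case we put $\gamma=\delta-\sum_i(\alpha_i+\beta_i)$, and let $\Xi$ be the multiset of nonzero numbers of the form $e^{-\gamma}\sgn(\ell)P_{\alpha,\beta}(\ell)$.
\end{definition}

By compactness, every sequence with $|\lambda|\le BN$ has an admissible subsequence. We have $\sum_{\xi\in\Xi}|\xi|=e^{-\gamma}\le1$, and summing over each entry of the label gives
\[
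\theta_k:=\sum_{\xi\in\Xi}\sgn(\xi)\,\xi^k=e^{-k\gamma}\prod_i\frac{(1-\beta_i)^k-(-\beta_i)^k}{(1+\alpha_i)^k-\alpha_i^k}\qquad(k\ge2).
\]

\begin{theorem}\label{thm:main}
Let $\lambda(N)$ be admissible. There is a unique $h\in\cY_1$ such that, for $w\in\Omega$,
\begin{equation}\label{eq:main}
\varphi_h(w)=\int_\R\frac{\sigma(dx)}{w-x}+\sum_{\xi\in\Xi}\sgn(\xi)\left(\varphi_f(w/\xi)-\int_\R\frac{\tau(dx)}{w/\xi-x}\right).
\end{equation}
For every $\varepsilon>0$ there is $\varepsilon'>0$ such that $\mu\sim\rho[V_N^\lambda]$ satisfies
\[
\mathbb P\bigl(\|f_{\mu,N}-h\|_\infty>\varepsilon\bigr)\le e^{-\varepsilon' N}
\]
for all large $N$.
\end{theorem}

The series converges absolutely, since by \eqref{eq:maassen} its terms are $O(|\xi|)$. The formula simplifies when only boundedly many rows and columns of $\lambda$ are long.

\begin{corollary}\label{cor}
Suppose in addition that $\lambda_{D+1}$ and $\lambda'_{D+1}$ are $O(\sqrt N)$ for some fixed $D\ge0$. Then
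\[
R_2(h)=1-e^{-\gamma},\qquad R_{k+1}(h)=\theta_kR_{k+1}(f)\quad(k\ge2).
\]
\end{corollary}

The set $\Xi$ also describes the macroscopic part of $\mu$. This follows directly from known results.

\begin{proposition}\label{prop:rows}
Let $\lambda(N)$ be admissible. In probability, $\mu_i/N$ converges to the $i$th largest positive element of $\Xi$, and $\mu_i'/N$ converges to the $i$th largest positive element of $-\Xi$. A missing element is read as $0$.
\end{proposition}

\begin{proof}
By \cite{VK2} and \cite[Theorem 1.1]{OO}, for fixed $r$ and $|x_j|=1$,
\[
\frac{s_\lambda(x_1,\ldots,x_r,1^{N-r})}{s_\lambda(1^N)}\to\prod_{j=1}^r\Phi(x_j),\qquad
\Phi(x)=e^{\gamma(x-1)}\prod_i\frac{1+\beta_i(x-1)}{1-\alpha_i(x-1)}.
\]
The product of $\Phi$ over the $k$th roots of unity is $\theta_k$ for $k\geq2$. So the normalized character of $S^\mu$, at a permutation whose nontrivial cycles have lengths $k_1,\ldots,k_m$, has expectation tending to $\prod_t\theta_{k_t}$. By \cite{VK1} this character equals $\prod_ty_{k_t}(\mu)+O(1/N)$ uniformly in $\mu$, where
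\[
y_k(\mu)=\sum_i\bigl((a_i(\mu)/N)^k-(-b_i(\mu)/N)^k\bigr).
\]
The cases $m=1,2$ give $y_k(\mu)\to\theta_k$ in probability. These power sums, for $k\ge2$, are continuous on the compact Thoma simplex and separate its points.
\end{proof}

The second part of Theorem \ref{thm:intro} is the case $D=0$ of Corollary \ref{cor}, together with Proposition \ref{prop:rows}. There $\Xi=\{e^{-\delta}\}$ along every admissible subsequence.

\subsection{Concentration}

Call a real function $F$ on the diagrams of size $N$ \emph{Lipschitz} if $|F(\mu)-F(\nu)|$ is at most the number of boxes in the symmetric difference $\mu\triangle\nu$. Write $\E_U$ for expectation under $\rho[U]$.

\begin{theorem}\label{thm:conc}
Let $N\ge2$, and let $U$ be a tensor product of irreducible polynomial representations of $\mathrm{GL}_N$ of total degree $n$. For every Lipschitz $F$ and real $\vartheta$,
\[
\log\E_U\,e^{\vartheta(F-\E_UF)}\le16\,\vartheta^2\,\frac{n(n+N)}N .
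\]
\end{theorem}

\section{Concentration and Comparison of Representations}\label{sec:conc}

We will use the following fact twice. Since $S^\mu\otimes\C^N$ is obtained by restricting to $S_{N-1}$ and inducing back, each of its constituents $S^\nu$ has $|\mu\triangle\nu|\le2$.

\subsection{Proof of Theorem \ref{thm:conc}}

If $U$ has $r$ factors, it is an irreducible unitary representation $\pi$ of $\mathrm{SU}(N)^r$. Give each factor of this group the Hilbert-Schmidt metric. The Killing form of $\mathfrak{su}(N)$ is $2N\operatorname{Tr}(XY)$, so the Ricci curvature is $N/2$. Hence the heat semigroup $Q_t$ satisfies the Bakry-\'Emery estimate \cite[Section 3.2]{BGL}
\begin{equation}\label{eq:BE}
|\nabla Q_t\phi|^2\le e^{-Nt}Q_t|\nabla\phi|^2.
\end{equation}
Summing over coordinates, \eqref{eq:BE} also holds for $\phi$ with values in $U$.

Let $Y_a$ be the skew-Hermitian operators by which an orthonormal basis of the Lie algebra acts on $U$. For a Hermitian operator $X$ on $U$, put
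\[
\partial_aX=[Y_a,X],\qquad \cL=\sum_a\partial_a^2,\qquad |X|_*=\Bigl\|\sum_a(\partial_aX)^2\Bigr\|^{1/2}.
\]
The last quantity is a seminorm, being the operator norm of the column $(\partial_aX)_a$.

For a unit vector $\psi\in U$, consider $\phi(g)=\pi(g)X\pi(g)^{-1}\psi$. Then $|\nabla\phi|\le|X|_*$ everywhere, and $Q_t\phi$ is the same function with $e^{t\cL}X$ in place of $X$. Evaluating \eqref{eq:BE} at the identity gives
\[
|e^{t\cL}X|_*\le e^{-Nt/2}|X|_*.
\]
The kernel of $\cL$ consists of scalars by Schur's lemma. So if $X$ is traceless, $Z=\int_0^\infty e^{t\cL}X\,dt$ satisfies $-\cL Z=X$ and $|Z|_*\le\frac2N|X|_*$.

Let $\tr$ denote the normalized trace, and put $m(\vartheta)=\tr e^{\vartheta X}$ for $\vartheta\ge0$. Then
\[
m'(\vartheta)=-\tr\bigl((\cL Z)e^{\vartheta X}\bigr)=\sum_a\tr\bigl(\partial_aZ\cdot\partial_ae^{\vartheta X}\bigr).
\]
In an eigenbasis of $X$ with eigenvalues $x_i$, the $(i,j)$ entry of $\partial_ae^{\vartheta X}$ is that of $\partial_aX$ times the divided difference of $e^{\vartheta x}$ at $x_i,x_j$. This divided difference lies between $0$ and $\frac\vartheta2(e^{\vartheta x_i}+e^{\vartheta x_j})$. By the Cauchy-Schwarz inequality,
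\[
m'(\vartheta)\le\vartheta\Bigl(\sum_a\tr(\partial_aZ)^2e^{\vartheta X}\Bigr)^{1/2}\Bigl(\sum_a\tr(\partial_aX)^2e^{\vartheta X}\Bigr)^{1/2}\le\frac{2\vartheta}N|X|_*^2\,m(\vartheta).
\]
Therefore $\log m(\vartheta)\le\vartheta^2|X|_*^2/N$.

Now let $X$ act by $F(\mu)-\E_UF$ on the $\mu$-isotypic component of $U$ under $S_N$. It is traceless, and it remains to show that $|X|_*^2\le16n(n+N)$. The action $\mathfrak{gl}_N\otimes U\to U$ through any one factor is $S_N$-equivariant, and $\mathfrak{gl}_N\cong\C^N\otimes\C^N$ under $S_N$. So $Y_a$ maps the $\mu$-component into components with $|\mu\triangle\nu|\le4$. It follows that the column
\[
t\mapsto\bigl(e^{\mathbf itX}Y_ae^{-\mathbf itX}\bigr)_a
\]
is an exponential sum with frequencies in $[-4,4]$. Its norm is constant in $t$. Bernstein's inequality, applied to its matrix coefficients, gives $|X|_*^2\le16\|\sum_aY_a^*Y_a\|$.

Finally, $\sum_aY_a^*Y_a$ is the sum of the Casimir operators of the factors. On $V_N^\lambda$ the Casimir is at most $\sum_i\lambda_i(\lambda_i+N+1-2i)\le|\lambda|(|\lambda|+N)$, so the sum is at most $n(n+N)$. Negative $\vartheta$ is handled by replacing $F$ with $-F$. \qed

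\subsection{Two Comparison Lemmas}

The first lemma says that a subrepresentation has the same typical component as the ambient one, unless it is exponentially small. Below, $C$ denotes constants depending only on $B$.

\begin{lemma}\label{lem:sub}
Let $U$ be as in Theorem \ref{thm:conc} with $n\le2BN$, and let $U'\subset U$ be a subrepresentation with $\dim U'\ge e^{-A}\dim U$. Then $|\E_{U'}F-\E_UF|\le C\sqrt{AN}$ for Lipschitz $F$.
\end{lemma}

\begin{proof}
We have $\rho[U']\le e^A\rho[U]$. By Jensen's inequality and Theorem \ref{thm:conc},
\[
\vartheta(\E_{U'}F-\E_UF)\le A+C\vartheta^2N
\]
for all real $\vartheta$. Optimize over $\vartheta$.
\end{proof}

The second lemma estimates the cost of detaching rows and columns. For $D\ge0$, let $\lc$ be $\lambda$ with its first $D$ rows and first $D$ columns removed. For integer sequences $a',b'$ define
\[
U(a',b')=\bigotimes_{i\le D}\bigl(\Sym^{a_i'}\C^N\otimes\Lambda^{b_i'}\C^N\bigr)\otimes V_N^{\lc}.
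\]

\begin{lemma}\label{lem:peel}
With $n=|\lambda|$, we have $V_N^\lambda\subset U(a,b)$ and $\dim V_N^\lambda\ge e^{-3\pi D\sqrt n}\dim U(a,b)$.
\end{lemma}

\begin{proof}
Let $\bar\lambda$ be $\lambda$ without its first row. The Pieri rule gives $V_N^\lambda\subset\Sym^{\lambda_1}\C^N\otimes V_N^{\bar\lambda}$. By the hook-content formula, the ratio of the larger dimension to the smaller is
\[
\prod_{j=1}^{\lambda_1}\Bigl(1+\frac{\lambda_j'-1}{\lambda_1+1-j}\Bigr)\prod_{i=2}^N\Bigl(1+\frac{\lambda_i}{N+1-i}\Bigr).
\]
We have $\lambda_j'\le n/j$ and $\lambda_i\le n/i$. Also $\log(1+x)\le\sqrt x$, and $\sum_{j=1}^L(j(L+1-j))^{-1/2}\le\pi$ by convexity. So each of the two products is at most $e^{\pi\sqrt n}$.

The same argument detaches the first column as an exterior power. The hooks again contribute at most $e^{\pi\sqrt n}$. The contents contribute at most $1$, since deleting a column lowers the content of every remaining box. Now detach a row and a column alternately, $D$ times each. Their lengths are $a_1,b_1,\ldots,a_D,b_D$.
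\end{proof}

\subsection{Reduction to Independent Labels}\label{ssec:labels}

Fix a positive integer $K$ and take $D=\lfloor\sqrt N/K\rfloor$. Since $\lambda_{D+1},\lambda'_{D+1}\le|\lambda|/(D+1)$, the diagram $\lc$ has at most $BK\sqrt N$ rows and columns.

Let $P^D$ be defined like $P$, but with the parameters of index $i>D$ set to zero. We call the indices $s=1,\ldots,N$ \emph{sites}. Draw independent labels $\ell(s)\sim P^D$, and let
\[
a_i'=\sum_sd_i(s),\qquad b_i'=\sum_se_i(s).
\]
Arrays of labels with given totals $a',b'$ index the monomial basis of $\bigotimes_i(\Sym^{a_i'}\C^N\otimes\Lambda^{b_i'}\C^N)$. Conditionally on the totals, our array is uniform on this basis. Let $\tilde\mu$ have conditional law $\rho[U(a',b')]$ given the totals.

\begin{proposition}\label{prop:compare}
For $\mu\sim\rho[V_N^\lambda]$ and Lipschitz $F$,
\[
|\E F(\mu)-\E F(\tilde\mu)|\le CN/\sqrt K+o(N).
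\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem:sub} and \ref{lem:peel} give $|\E F(\mu)-\E_{U(a,b)}F|\le CN/\sqrt K$. It remains to replace $(a,b)$ by $(a',b')$.

Let $m=\sum_{i\le D}(|a_i'-a_i|+|b_i'-b_i|)$. The variable $a_i'$ has mean $a_i$ and variance at most $(1+B)a_i$, and $b_i'$ has mean $b_i$ and variance at most $b_i$. So $\E m\le C\sqrt{DN}\le CN^{3/4}$, and $m\le N^{4/5}$ with probability $1-o(1)$. The complementary event contributes $o(N)$, because the oscillation of $F$ is at most $2N$.

Suppose $m\le N^{4/5}$, and let $U''=U(\min(a,a'),\min(b,b'))$. Each of $U(a,b)$ and $U(a',b')$ embeds in $U''\otimes(\C^N)^{\otimes m'}$ for some $m'\le m$. The ratio of dimensions is at least $N^{-2m}$, since raising the degree of a symmetric or exterior power by one multiplies its dimension by at least $1/N$. Tensoring with $(\C^N)^{\otimes m'}$ changes the expectation of $F$ by at most $2m$. By Lemma \ref{lem:sub}, both $\E_{U(a,b)}F$ and $\E_{U(a',b')}F$ are within $2m+C\sqrt{Nm\log N}=o(N)$ of $\E_{U''}F$.
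\end{proof}

\section{Free Cumulants of the Truncated Diagram}\label{sec:cumulants}

In this section $\lambda(N)$ is admissible, and $K,D$ are as in Section \ref{ssec:labels}. We remove the long rows and columns from $\tilde\mu$ and find the limit of what is left.

Since $f_{\lc}=(f_\lambda-D)_+$, the functions $f_{\lc,N}$ converge to $f^\circ=(f-1/K)_+$. Their supports lie in a fixed interval, so
\[
c_N:=|\lc|/N\to c:=R_2(f^\circ).
\]
Put $q(\ell)=e^{-c_N}P^D(\ell)$. Call a label \emph{heavy} if $q(\ell)>K/\sqrt N$, and \emph{light} otherwise. There are at most $\sqrt N/K$ heavy labels. Let
\[
\sigma_N^\circ=\sum_{\ell\text{ light}}q(\ell)\,\delta_{\sqrt N\sgn(\ell)q(\ell)},
\]
and let $\tau_N^\circ$ be the part of $\tau_N$ coming from the indices $i>D$. Both measures are supported in $[-BK,BK]$. Passing to a subsequence, we assume that they converge weakly to $\sigma^\circ$ and $\tau^\circ$.

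The space $U(a',b')$ is a direct sum of subspaces indexed by an array of labels $\ell(s)$ and a weight $(j(1),\ldots,j(N))$ of $V_N^{\lc}$. The group $S_N$ permutes these subspaces. In each of them, we \emph{discard} a site $s$ if
\begin{itemize}
\item $j(s)>K$, which happens for at most $BN/K$ sites, or
\item $j(s)=0$ and $\ell(s)$ is heavy.
\end{itemize}
The other sites are \emph{kept}.

Consider two sites with $j=0$ and the same label $\ell$. Their transposition acts on the subspace by $\sgn\ell$. Indeed, it acts in this way on the monomial. It fixes the weight vectors, because $V_N^{\lc}$ lies in a tensor power of $\C^N$ and these vectors do not involve the two sites.

Group the sites into the kept ones, those with $j>K$, and one class for each heavy label. This writes $U(a',b')$ as a direct sum of modules induced from Young subgroups, of the form
\begin{equation}\label{eq:induced}
\operatorname{Ind}^{S_N}\Bigl(S^\nu\otimes S^{\nu'}\otimes\bigotimes_{\ell\text{ heavy}}\chi_\ell\Bigr).
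\end{equation}
Here $S^\nu$ is a module for the permutations of the kept sites, $|\nu'|\le BN/K$, and each $\chi_\ell$ is a trivial or sign character.

Choose a summand \eqref{eq:induced} with probability proportional to its dimension, and then choose $\tilde\mu$ within it. This defines a random diagram $\nu$ coupled to $\tilde\mu$. By the Pieri rule, $\tilde\mu$ arises from $\nu$ by adding at most $BN/K$ boxes and at most $\sqrt N/K$ horizontal or vertical strips. Such a strip has at most one box of each content. Hence, for continuous $g$ with compact support,
\begin{equation}\label{eq:truncation}
\Bigl|\int g\,(f_{\tilde\mu,N}-f_{\nu,N})\Bigr|\le\frac{\|g\|_1+B\|g\|_\infty}K .
\end{equation}

\begin{theorem}\label{thm:cumulants}
The functions $f_{\nu,N}$ converge in probability to a compactly supported $h_K\in\cY_1$ with
\begin{align*}
R_2(h_K)&=\sigma^\circ(\R)+e^{-c}\sum_{j=1}^K\frac{c^j}{j!},\\
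R_{k+1}(h_K)&=\int x^{k-1}\sigma^\circ(dx)+\theta_kR_{k+1}(f^\circ)\qquad(k\ge2).
\end{align*}
\end{theorem}

\subsection{Power Sums and Schur Functions}

The proof needs one estimate for the labels and one for $\lc$.

\begin{lemma}\label{lem:theta}
For $k\ge2$, we have $\sum_\ell\sgn(\ell)^{k-1}q(\ell)^k\to\theta_k$.
\end{lemma}

\begin{proof}
The sum equals $e^{-k|\lambda|/N}\prod_{i\le D}\psi(a_i/N,b_i/N)$, where
\[
\psi(u,v)=e^{k(u+v)}\frac{(1-v)^k-(-v)^k}{(1+u)^k-u^k}=1+O(u^2+v^2).
\]
Since $(a_i+b_i)/N\le B/i$ and $D\to\infty$, we may pass to the limit factor by factor.
\end{proof}

Let $p_k^\perp$ be the adjoint of multiplication by the power sum $p_k$. The contour integral in the next proof is a version, for Weyl's dimension formula, of the generalized Frobenius formula of Rattan and \'Sniady \cite{RS}.

\begin{lemma}\label{lem:T}
Fix $r\geq0$ and a partition $\eta=(\eta_1,\ldots,\eta_m)$, and put $M=N-r$. Then
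\[
T_\eta:=\frac{(p_{\eta_1}^\perp\cdots p_{\eta_m}^\perp s_{\lc})(1^M)}{s_{\lc}(1^M)}=N^{-(|\eta|-m)/2}\Bigl(\prod_{t=1}^mR_{\eta_t+1}(f^\circ)+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $x_i=\lc_i-i$ for $i\le M$, and
\[
E_k(z)=\prod_{i=1}^M\frac{z-k-x_i}{z-x_i}.
\]
By the Murnaghan-Nakayama rule, $p_k^\perp s_{\lc}$ is a signed sum over the ways of moving one $x_i$ to an unoccupied position $x_i-k\ge-M$. By Weyl's dimension formula, such a move contributes to $T_{(k)}$ the amount
\[
\prod_{j\ne i}\frac{x_i-k-x_j}{x_i-x_j}=-\frac1k\operatorname*{Res}_{z=x_i}E_k(z),
\]
sign included. These poles lie in $|z|\le BK\sqrt N$. All other poles of $E_k$ are within $k$ of $-M$.

Moving a point from $z'$ to $z'-k'$ multiplies $E_k(z)$ by
\[
J_{k',k}(z-z')=\frac{(z-z')(z-z'+k'-k)}{(z-z'+k')(z-z'-k)}.
\]
Therefore, for large $N$,
\[
T_\eta=\oint\cdots\oint\prod_{s<t}J_{\eta_s,\eta_t}(z_t-z_s)\prod_{t=1}^m\frac{-E_{\eta_t}(z_t)\,dz_t}{2\pi\mathbf i\,\eta_t},
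\]
with contours $|z_t|=(BK+t)\sqrt N$. This follows by induction on $m$. The factors $J$ are holomorphic in $z_1$ inside its contour, and each residue in $z_1$ leaves the same integral for a smaller diagram.

Next, $E_k(z)=E_1(z)E_1(z-1)\cdots E_1(z-k+1)$, and
\[
E_1(z)=\frac1{(z+M)\,G_{f_{\lc}}(z)}.
\]
Indeed, both sides equal $z/(z+M)$ for the empty diagram, and both are multiplied by $1-(z-\ct(\square))^{-2}$ when a box is added. So, uniformly on the contours,
\[
E_k(\sqrt N\zeta)=N^{-k/2}\bigl(G_{f^\circ}(\zeta)^{-k}+o(1)\bigr),\qquad J=1+o(1).
\]
Substitute $z_t=\sqrt N\zeta_t$ and apply \eqref{eq:cumulants}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cumulants}}

Let $\mathbf k=(k_1,\ldots,k_m)$ be a partition of $r$, with parts equal to $1$ allowed, and let $\pi\in S_r$ have cycle type $\mathbf k$. Put
\[
\Sigma_{\mathbf k}(\nu)=|\nu|(|\nu|-1)\cdots(|\nu|-r+1)\,\frac{\chi^\nu(\pi)}{\dim S^\nu},
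\]
which is read as $0$ if $|\nu|<r$. We use the following fact from \cite{Bi1} and \cite[Sections 4 and 10]{IO}. The functions $\Sigma_{\mathbf k}$ form a basis of the algebra of polynomials in the free cumulants $R_k(f_\nu)$, and if $R_k$ has degree $k$, then $\Sigma_{\mathbf k}$ equals $\prod_tR_{k_t+1}$ plus terms of lower degree.

Write $\tilde R_k$ for the claimed values of $R_k(h_K)$. It suffices to prove that
\begin{equation}\label{eq:factor}
N^{-(r+m)/2}\,\E\,\Sigma_{\mathbf k}(\nu)\to\prod_{t=1}^m\tilde R_{k_t+1}.
\end{equation}
Indeed, all joint moments of the $R_k(f_{\nu,N})$ then converge to the corresponding products of the $\tilde R_k$. So $R_k(f_{\nu,N})\to\tilde R_k$ in probability. The $\tilde R_k$ grow at most exponentially, so they determine a compactly supported measure, and the transition measures converge to it. The theorem then follows from the compactness of $\cY_1$.

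The number $\Sigma_{\mathbf k}(\nu)$ is the eigenvalue of the sum of the copies of $\pi$ placed on all ordered $r$-tuples of distinct kept sites. By symmetry,
\[
\E\,\Sigma_{\mathbf k}(\nu)=N(N-1)\cdots(N-r+1)\,\E\tr(\pi\Pi),
\]
where $\Pi$ projects $U(a',b')$ onto the subspaces in which the sites $1,\ldots,r$ are kept.

Only subspaces fixed by $\pi$ contribute to the trace. In these, the pair $(\ell(s),j(s))$ takes a constant value $(\ell_t,j_t)$ on the $t$th cycle, and $\pi$ acts on the monomial by $\prod_t\sgn(\ell_t)^{k_t-1}$. Since the labels are independent,
\begin{equation}\label{eq:trace}
\E\tr(\pi\Pi)=\sum_{0\le j_1,\ldots,j_m\le K}A(j_1,\ldots,j_m)\prod_{t=1}^m\Bigl(\sum_{\ell}\sgn(\ell)^{k_t-1}P^D(\ell)^{k_t}\Bigr).
\end{equation}
The inner sum runs over light labels if $j_t=0$, and over all labels otherwise. The number $A(j_1,\ldots,j_m)$ is the trace of $\pi$ on the sum of the weight spaces of $V_N^{\lc}$ with value $j_t$ on the $t$th cycle for every $t$, divided by $\dim V_N^{\lc}$.

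To compute $A$, multiply $\pi$ by the diagonal $r\times r$ matrix with entry $u_t$ on the $t$th cycle. The eigenvalues $\mathbf x$ of the product have power sums $p_i(\mathbf x)=\sum_{t:\,k_t\mid i}k_tu_t^i$. With $M=N-r$, we get
\[
s_{\lc}(\mathbf x,1^M)=\Bigl[\prod_{t=1}^m\exp\Bigl(\sum_{i\ge1}\frac{u_t^{ik_t}}i\,p^\perp_{ik_t}\Bigr)s_{\lc}\Bigr](1^M).
\]
Extracting the coefficient of $\prod_tu_t^{j_tk_t}$ gives
\[
A(j_1,\ldots,j_m)=\frac{s_{\lc}(1^M)}{s_{\lc}(1^N)}\sum_{\eta^1\vdash j_1,\ldots,\eta^m\vdash j_m}\frac{T_{k_1\eta^1\cup\cdots\cup k_m\eta^m}}{z_{\eta^1}\cdots z_{\eta^m}}.
\]
Here $k\eta$ denotes $\eta$ with each part multiplied by $k$, and $z_\eta$ is the order of the centralizer of a permutation of type $\eta$. The prefactor equals $\prod_{\square\in\lc}\bigl(1-r/(N+\ct(\square))\bigr)$, and tends to $e^{-rc}$.

Now apply Lemma \ref{lem:T}. If $\eta\vdash j\ge1$ has $l$ parts, then $kj-l\ge k-1$. Equality holds only if $j=1$, or if $k=1$ and $\eta=(1^j)$. Consequently
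\[
A(j_1,\ldots,j_m)\prod_{t:\,j_t\ge1}N^{(k_t-1)/2}\to e^{-rc}\prod_{t:\,j_t\ge1}W(k_t,j_t),
\]
where
\[
W(1,j)=\frac{c^j}{j!},\qquad W(k,1)=R_{k+1}(f^\circ),\qquad W(k,j)=0\quad(k,j\ge2).
\]

It remains to evaluate the inner sums in \eqref{eq:trace}. If $j_t=0$, the sum times $N^{(k_t-1)/2}$ tends to $e^{k_tc}\int x^{k_t-1}\sigma^\circ(dx)$. If $j_t\ge1$, the sum is $1$ when $k_t=1$. When $k_t\ge2$ it tends to $e^{k_tc}\theta_{k_t}$, by Lemma \ref{lem:theta}.

The outer sum in \eqref{eq:trace} is finite. So $N^{(r-m)/2}\E\tr(\pi\Pi)$ converges, the limit factors over the cycles, and the factor for a cycle of length $k$ is $\tilde R_{k+1}$. This proves \eqref{eq:factor}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We must let $K\to\infty$ and express the answer through $\sigma$, $\tau$ and $f$. The following lemma connects $\sigma_N$ with the quantities of Section \ref{sec:cumulants}.

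\begin{lemma}\label{lem:sigma}
Let $D=D(N)$ be any sequence for which $\lc$ has $O(\sqrt N)$ rows and columns and $c_N\to c$, and define $q$ and $\tau_N^\circ$ as above. For nonreal $w$,
\begin{align*}
\int\frac{\sigma_N(dx)}{w-x}={}&\sum_\ell\frac{q(\ell)}{w-\sqrt N\sgn(\ell)q(\ell)}+\sum_\ell\int\frac{q(\ell)\,\tau_N^\circ(dx)}{w-\sgn(\ell)q(\ell)x}\\
&+\frac{1-(1+c)e^{-c}}w+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Split a label drawn from $P$ into its entries with $i\le D$ and its entries with $i>D$. The two parts are independent, and the first has law $P^D$. The parameters of the second part are $O(N^{-1/2})$ and add up to $c_N$. Call the sum of its entries its size.

Up to a factor $1+O(N^{-1/2})$, the second part has size zero with probability $e^{-c_N}$. Up to such a factor, each value of size one has probability $e^{-c_N}a_i/N$ and sign $+$, or probability $e^{-c_N}b_i/N$ and sign $-$. Each value of size at least two has probability $O(1/N)$, so it gives an atom of $\sigma_N$ at distance $O(N^{-1/2})$ from the origin. These values have total probability $1-(1+c)e^{-c}+o(1)$.

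The three cases give the three terms. The factors $1+O(N^{-1/2})$ are harmless, since $x/(w-x)^2$ is bounded on $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from any subsequence. By a diagonal argument, refine it so that $\sigma_N^\circ$ and $\tau_N^\circ$ converge for every $K$. Fix $w\in\Omega$, and let $o_K(1)$ denote quantities tending to zero as $K\to\infty$.

By Theorem \ref{thm:cumulants},
\begin{equation}\label{eq:hK}
\varphi_{h_K}(w)=\int\frac{\sigma^\circ(dx)}{w-x}+\frac{e^{-c}}w\sum_{j=1}^K\frac{c^j}{j!}+\sum_{\xi\in\Xi}\sgn(\xi)\Bigl(\varphi_{f^\circ}(w/\xi)-\frac{c\xi}w\Bigr).
\end{equation}
Indeed, both sides are holomorphic on $\Omega$ and have the same expansion at infinity.

Next let $N\to\infty$ in Lemma \ref{lem:sigma}. In the first sum, the light labels converge to $\int\sigma^\circ(dx)/(w-x)$. The heavy labels contribute at most $\sup_{|x|>K}|w-x|^{-1}=o_K(1)$.

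The second sum is the Cauchy transform of a measure supported in $[-BK,BK]$. Its mass tends to $ce^{-c}$. By Lemma \ref{lem:theta}, its moment of order $k-1$ tends to $\theta_k\int x^{k-1}\tau^\circ(dx)$ for $k\ge2$. Since $\tau^\circ$ has mass $c$, we obtain
\begin{align*}
\int\frac{\sigma(dx)}{w-x}={}&\int\frac{\sigma^\circ(dx)}{w-x}+\frac{1-e^{-c}}w\\
&+\sum_{\xi\in\Xi}\sgn(\xi)\Bigl(\int\frac{\tau^\circ(dx)}{w/\xi-x}-\frac{c\xi}w\Bigr)+o_K(1).
\end{align*}
Subtract this from \eqref{eq:hK}. As $c\le B$, the Poisson tail $e^{-c}\sum_{j>K}c^j/j!$ is $o_K(1)$, and so
\begin{equation}\label{eq:almost}
\varphi_{h_K}(w)=\int\frac{\sigma(dx)}{w-x}+\sum_{\xi\in\Xi}\sgn(\xi)\Bigl(\varphi_{f^\circ}(w/\xi)-\int\frac{\tau^\circ(dx)}{w/\xi-x}\Bigr)+o_K(1).
\end{equation}

Now let $K\to\infty$. Then $f^\circ\to f$, so $\varphi_{f^\circ}\to\varphi_f$ on $\Omega$. The measure $\tau_N-\tau_N^\circ$ is a sum of at most $2\sqrt N/K$ atoms, and an atom at $x$ has mass $|x|/\sqrt N$. So the Cauchy transform of $\tau^\circ$ tends to that of $\tau$. By \eqref{eq:maassen}, the $\xi$th term of \eqref{eq:almost} is at most $3B|\xi|/|\Im w|$ in absolute value, for every $K$. Dominated convergence shows that $\varphi_{h_K}$ tends to the right side of \eqref{eq:main}. Since $\cY_1$ is compact and $\varphi_h$ determines $h$, there is a unique $h\in\cY_1$ satisfying \eqref{eq:main}, and $h_K\to h$ uniformly.

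Let $g$ be continuous with compact support and $\|g\|_\infty\le1$. Then $F(\mu)=N\int gf_{\mu,N}$ is Lipschitz. Combining Proposition \ref{prop:compare}, \eqref{eq:truncation} and Theorem \ref{thm:cumulants},
\[
\limsup_{N\to\infty}\Bigl|\E\int gf_{\mu,N}-\int gh_K\Bigr|\le\frac C{\sqrt K}+\frac{\|g\|_1+B}K .
\]
Letting $K\to\infty$ gives $\E\int gf_{\mu,N}\to\int gh$. The limit does not depend on the subsequence, so this holds along the whole sequence.

By Theorem \ref{thm:conc} and Markov's inequality, $\int gf_{\mu,N}$ deviates from its mean by more than $\epsilon$ with probability at most $2e^{-\epsilon^2N/C}$. The functionals $\int gf$ separate the points of the compact set $\cY_1$. Hence the ball of radius $\varepsilon$ around $h$ contains a neighborhood of $h$ defined by finitely many of them. A union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
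Apply Lemma \ref{lem:sigma} with the fixed $D$. Here $c=\gamma=R_2(f)$ and $\tau_N^\circ\to\tau$. Also $q\to e^{-\gamma}P_{\alpha,\beta}$ in $\ell^1$. So the first sum in the lemma tends to zero, and the second tends to $\sum_\xi\sgn(\xi)\int\tau(dx)/(w/\xi-x)$. The integrals against $\tau$ in \eqref{eq:main} cancel, leaving
\[
\varphi_h(w)=\sum_{\xi\in\Xi}\sgn(\xi)\,\varphi_f(w/\xi)+\frac{1-(1+\gamma)e^{-\gamma}}w .
\]
The right side is holomorphic at infinity, so $h$ has compact support. Compare coefficients, using $\sum_\xi|\xi|=e^{-\gamma}$.
\end{proof}

\appendix
\section{Example of Rectangular Highest Weights}\label{sec:example}

Let $\lambda$ be a rectangle with $d$ rows and $|\lambda|/N\to\delta>0$. The case $d\asymp\sqrt N$ is covered by Theorem \ref{thm:intro}, so suppose that $d\to\infty$ and $d=o(\sqrt N)$. Then $f=0$, $\tau=0$ and $\Xi=\{e^{-\delta}\}$, regardless of the rate at which $d$ grows. The limit shape of $\mu$ nevertheless depends on this rate.

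We have $a_i/N=(1+o(1))\delta/d$ uniformly for $i\le d$, while $\sum_ib_i/N\to0$. With probability tending to one, a label drawn from $P$ has all $e_i=0$. The sum $j=\sum_id_i$ converges in law to the Poisson distribution $\pi_j=e^{-\delta}\delta^j/j!$. For fixed $j$, each such label has
\[
P(\ell)=(1+o(1))\,e^{-\delta}(\delta/d)^j .
\]
This determines $\sigma$, and Theorem \ref{thm:main} gives the following.

\begin{itemize}
\item If $N^{1/(2j+2)}\ll d\ll N^{1/(2j)}$ for some $j\ge1$, then
\[
\varphi_h(w)=\frac1w\sum_{i>j}\pi_i .
\]
The transition measure is semicircular, so $h$ is the Vershik-Kerov-Logan-Shepp shape of area $\sum_{i>j}\pi_i$.

\item If $\sqrt N/d^{\,j}\to y\in(0,\infty)$ for some $j\ge2$, then
\[
\varphi_h(w)=\frac{\pi_j}{w-y\,e^{-\delta}\delta^j}+\frac1w\sum_{i>j}\pi_i .
\]
The transition measure is the free convolution of a centered Marchenko-Pastur law with a semicircle law.
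\end{itemize}

Thus the area of the limit shape is a step function of $\log d/\log N$, with a jump of size $\pi_j$ at each point $1/(2j)$, $j\ge2$. At $d\asymp\sqrt N$ it rises by a further $\pi_1$, to $1-e^{-\delta}$.

\end{document}
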